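\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wA}{\widehat{A}}
\newcommand{\un}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\bf Uniform Regularity Estimates for Parabolic Systems\\ under a Sharp Entropy Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study parabolic systems in divergence form whose coefficients are merely measurable in time. We prove interior and boundary Lipschitz estimates with a constant controlled by $\int_0^\infty\log N(\delta)\,d\delta$, where $N(\delta)$ is the $\delta$-packing number in $L^\infty$ of the set of spatial translates of the coefficients. This condition is scale invariant and sharp. It covers Dini continuous quasiperiodic coefficients with arbitrary frequencies, as well as coefficients with infinitely many unseparated scales. For $W^{1,p}$ estimates in $C^1$ cylinders we only need $N(\delta)$ to be finite for one $\delta=\delta(p)$. These estimates therefore hold for all coefficients that are uniformly almost periodic in space.
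\end{abstract}

\section{Introduction and statement of main results}

This paper is about gradient estimates for parabolic systems that do not depend on the scales at which the coefficients oscillate. For coefficients $A(x/\e,t/\e^2)$ with $A$ periodic in space and time, such estimates were obtained by J. Geng and Z. Shen \cite{GS}. We show that all assumptions on the time variable can be dropped. We also show that periodicity and smoothness in space can be replaced by a single condition, which is sharp for the Lipschitz estimate.

Let $d\ge2$ and $m\ge 1$. We consider the operator
\[
\cP=\partial_t-\dv\big(A(x,t)\nabla\big)
\]
acting on $\R^m$-valued functions. The matrix $A$ is real and measurable on $\R^{d+1}$, and for some $\mu\in(0,1]$,
\begin{equation}\label{ell}
A(x,t)\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A(x,t)\xi|\le\mu^{-1}|\xi|\qquad\text{for all }\xi\in\R^{m\times d}.
\end{equation}
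This is assumed throughout. For $y\in\R^d$ write $g^y(x,t)=g(x+y,t)$, and set
\[
\omega(y)=\|A^y-A\|_{L^\infty(\R^{d+1})}.
\]
Let $\Gamma_0=\R^d$, and let $\Gamma_\e=\e\Z^d$ for $\e>0$. Denote by $N_\e(\delta,R)$ the largest number of points $y_i\in\Gamma_\e\cap\overline{B}(0,R)$ such that $\omega(y_i-y_j)>\delta$ for $i\neq j$. The \emph{entropy integral} of $A$ is
\begin{equation}\label{entropy}
\cE_\e(R)=\int_0^\infty\log N_\e(\delta,R)\,d\delta .
\end{equation}
The integrand vanishes for $\delta\ge 2/\mu$. The main case is $\e=0$. The case $\e>0$ allows for rough coefficients: if $A$ is $\e\Z^d$-periodic in $x$, then $N_\e\equiv1$ and $\cE_\e\equiv0$.

For $z=(x,t)$ and a domain $\Omega\subset\R^d$, let
\[
Q_r(z)=B(x,r)\times(t-r^2,t+r^2),\qquad \Omega_r(z)=Q_r(z)\cap(\Omega\times\R),
\]
and $\Delta_r(z)=Q_r(z)\cap(\partial\Omega\times\R)$. Backward cylinders may be used equally well; see Remark \ref{backward}. We write $\|g\|_{p,E}=(\fint_E|g|^p)^{1/p}$. The seminorm $\|u\|_{C^{\alpha,\alpha/2}}$ is taken with respect to the distance $|x-x'|+|t-t'|^{1/2}$. The local estimates concern weak solutions of
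\begin{equation}\label{main-eq}
\cP u=F+\dv f\ \text{ in }\Omega_{2R},\qquad u=0\ \text{ on }\Delta_{2R},
\end{equation}
where the cylinders are centered at a point $z_0\in\overline\Omega\times\R$ and $0<R\le\operatorname{diam}\Omega$. The choice $\Omega=\R^d$ gives interior estimates.

Our first theorem gives the Lipschitz estimate.

\begin{theorem}\label{thm-lip}
Let $\Omega$ be $\R^d$ or a bounded $C^{1,\rm Dini}$ domain. Let $p>d+2$ and $0<\lambda\le1$. Suppose that $u$ solves \eqref{main-eq}, and put
\[
\cK=R^{-1}\|u\|_{2,\Omega_{2R}}+R\|F\|_{p,\Omega_{2R}}+R^\lambda[f]_\lambda,
\]
where $[f]_\lambda$ is the supremum in $t$ of the $C^\lambda$ seminorm of $f(\cdot,t)$. Then
\begin{equation}\label{lip}
\|u\|_{C^{1,1/2}(\Omega_R)}\le Ce^{C\cE_0(R)}\,\cK .
\end{equation}
Moreover, for $z\in\Omega_R$, $0<r\le R/2$ and $0\le \e\le r$,
\begin{equation}\label{lip-large}
\|\nabla u\|_{2,\Omega_r(z)}\le Ce^{C\cE_\e(R)}\,\cK .
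\end{equation}
The constant $C$ depends only on $d,m,\mu,p,\lambda$ and $\Omega$.
\end{theorem}

For $W^{1,p}$ estimates one value of $\delta$ is enough. We say that $A$ satisfies condition $H(\delta,R,N)$ if $N_\e(\delta,R)\le N$ for some $\e\ge0$ and, in the case $\e>0$, the matrix $A(\e x,\e^2t)$ belongs to $VMO_x$ (defined in Section 2).

\begin{theorem}\label{thm-w1p}
For each $2<p<\infty$ there is $\delta=\delta(d,m,\mu,p)>0$ with the following property. Let $\Omega$ be $\R^d$ or a bounded $C^1$ domain, and let $A$ satisfy $H(\delta,R,N)$. If $u$ solves \eqref{main-eq} with $F=0$, then
\begin{equation}\label{w1p}
\|\nabla u\|_{p,\Omega_R}\le C\big\{R^{-1}\|u\|_{2,\Omega_{2R}}+\|f\|_{p,\Omega_{2R}}\big\}.
\end{equation}
If $\alpha=1-\frac{d+2}p>0$, the right-hand side also bounds $R^{\alpha-1}\|u\|_{C^{\alpha,\alpha/2}(\Omega_R)}$. The constant $C$ depends only on $d,m,\mu,p,\Omega,N$ and, if $\e>0$, on the $VMO_x$ modulus of $A(\e x,\e^2t)$.
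\end{theorem}

\begin{theorem}\label{thm-global}
For each $1<p<\infty$ there is $\delta=\delta(d,m,\mu,p)>0$ with the following property. Let $\Omega$ be a bounded $C^1$ domain, and let $A$ satisfy $H(\delta,\operatorname{diam}\Omega,N)$. Then the solution of $\cP u=\dv f$ in $\Omega_T=\Omega\times(0,T)$ with zero initial and boundary values satisfies
\[
\|\nabla u\|_{L^p(\Omega_T)}\le C\|f\|_{L^p(\Omega_T)} .
\]
Here $C$ depends only on $T$ and the quantities listed in Theorem \ref{thm-w1p}.
\end{theorem}

The hypotheses are easy to check by the pigeonhole principle. In the next statement $\nu$ is a nondecreasing function, distances are measured in the maximum norm, and the dependence on $t$ is arbitrary. In particular, any number of time scales is allowed.

\begin{corollary}\label{cor}
Let $R\le1$. In each of the following cases $\cE_0(R)$ is bounded independently of $M$, $(\e_\ell)$ and $\e$. Hence \eqref{lip} holds uniformly in these parameters.
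\begin{enumerate}
\item[\rm(a)] $A=B(x,Mx,t)$, where $M$ is any real $n\times d$ matrix. Here $B(x,y,t)$ is $\Z^n$-periodic in $y$ and has modulus of continuity $\nu$ in $(x,y)$, with $\int_0^1\nu(s)\,ds/s<\infty$.
\item[\rm(b)] $A=\sum_{\ell\ge0}B_\ell(x,x/\e_1,\dots,x/\e_\ell,t)$, where $(\e_\ell)$ is any positive sequence. Here $B_\ell$ is $\Z^d$-periodic in each fast variable, and $c_\ell$ bounds both $B_\ell$ and its Lipschitz constant in each spatial variable. We assume $\sum_\ell \ell^{1+\lambda}c_\ell<\infty$ for some $\lambda>0$.
\item[\rm(c)] $A=B(x/\e,t)$, where $B(y,t)$ has modulus of continuity $\nu$ in $y$, with $\int_0^1\nu(s)\,ds/s<\infty$, and
\[
\int_1^\infty\Upsilon(r)\frac{dr}r<\infty,\qquad\text{where }\ \Upsilon(r)=\sup_{y}\inf_{|y'|\le r}\|B^y-B^{y'}\|_{\infty}.
\]
\end{enumerate}
Theorems \ref{thm-w1p} and \ref{thm-global} apply uniformly if, instead of these summability conditions, we only assume $\nu(0+)=0$, $\sum c_\ell<\infty$ and $\Upsilon(\infty)=0$.
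\end{corollary}

Neither the entropy condition nor the exponential in \eqref{lip} can be improved, even for one elliptic equation with periodic coefficients.

\begin{theorem}\label{thm-sharp}
Let $m=1$ and $\mu=1/2$.
\begin{enumerate}
\item[\rm(i)] Let $H:(0,1]\to[0,\infty)$ be nonincreasing with $\int_0^1H=\infty$. There is a periodic matrix $A=A(x)$ such that $\log N_0(\delta,R)\le H(\delta)+C\log(2/\delta)$ for all $R>0$ and $\delta\le1$, and such that $\dv(A\nabla u)=0$ has a solution in $H^1(B(0,1/2))$ whose gradient is unbounded near $0$.
\item[\rm(ii)] For each $n\ge1$ there are a smooth periodic matrix $A(x)$ with $\cE_0(R)\le Cn$ for all $R$, and a solution with $|u|\le1$ in $B(0,1/2)$ and $|\nabla u(0)|\ge e^{cn}$.
\end{enumerate}
\end{theorem}

Uniform estimates in periodic homogenization go back to M. Avellaneda and F. Lin \cite{AL}. In the parabolic case, \cite{GS} contains the interior Lipschitz estimate for H\"older continuous coefficients, and the interior and boundary $W^{1,p}$ estimates for $VMO_x$ coefficients. These results are contained in Theorems \ref{thm-lip}--\ref{thm-global}, now without periodicity in time. Boundary Lipschitz estimates and non-self-similar scales were later treated in \cite{GShi1,GN}. For coefficients that do not oscillate, the Lipschitz estimate under a Dini condition in $x$ alone is known; see \cite{DEK}.

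For elliptic operators with finitely many scales, Lipschitz estimates were proved in \cite{NSX} under scale separation. W. Niu and J. Zhuge \cite{NZ1,NZ2} obtained H\"older and $W^{1,p}$ estimates without separation, and conjectured the Lipschitz estimate. The conjecture was recently proved by W. Niu, Y. Wang, Y. Xu and J. Zhuge \cite{NWXZ}, which is the work closest to ours. They establish the interior estimate for elliptic equations with coefficients $B(Mx)$, where $B$ is H\"older continuous and $M$ is arbitrary. They also remark that it extends to systems and to the boundary. Case (a) replaces H\"older continuity by the optimal Dini condition and allows arbitrary time dependence. The coefficients in (b) were considered, in the elliptic case, by Z. Shen, Y. Xu and J. Zhuge \cite{SXZ}. They prove Lipschitz estimates under the same condition on $(c_\ell)$ together with a scale separation hypothesis, which (b) removes.

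The modulus $\Upsilon$ in (c) is that of Z. Shen \cite{Shen}, who proved uniform H\"older estimates for all uniformly almost periodic coefficients. Lipschitz and $W^{1,p}$ estimates were obtained by S. Armstrong and Z. Shen \cite{AS} when $\Upsilon(r)\le C(\log r)^{-\theta}$ with $\theta>5/2$. For parabolic systems that are almost periodic in space and time, J. Geng and B. Shi \cite{GShi2} proved Lipschitz estimates under such a condition with an exponent larger than $3$. Case (c) covers every $\theta>1$, and the uniform estimate fails for $\theta<1$ (Remark \ref{rem-sharp}). For $W^{1,p}$ estimates we need no rate at all. To our knowledge all of these improvements are new even for elliptic equations. We consider only zero Dirichlet data, and we do not treat the Neumann problem.

We now describe the proof. We introduce a quantity $\rho(r)$ that measures how far $A$ is from having a basis of periods of length about $r$. If $\rho(r)>\delta$, the $\delta$-packing number of the translates doubles near the scale $r$. So there are only $O(1+\log N(\delta))$ such dyadic scales, and the sum of $\rho$ over all dyadic scales is controlled by the entropy integral. By averaging along almost periods, we then bound the approximate correctors and their boundary layers \emph{linearly} in $\rho$. In the excess decay iteration only the slope of the solution needs this linear bound. The remainder is handled by compactness. This matters because our effective matrix depends on $t$ and is elliptic only on average, whereas its weak limits are elliptic.

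Several of these ideas have precedents. Counting bad scales to produce a non-monotone Dini modulus is the strategy of \cite{NWXZ}, where it is carried out by Fourier analysis on the torus. Comparing approximate correctors with their translates comes from \cite{Shen}; see also \cite{AGK}. The compactness argument and the use of corrected affine functions come from \cite{AL,GS}, and the iteration follows \cite{ASm,GNO}. Our scale-by-scale boundary cutoff is in the spirit of \cite{FR}. The fact that a mollified solution nearly solves an effective equation is familiar from stochastic homogenization \cite{AKM}.

\section{Local estimates for weak solutions}

Unless stated otherwise, constants depend only on $d,m,\mu$, and cylinders are centered at the origin. We treat two geometries at the same time.

In the \emph{interior case}, $D_r=Q_r$, $I_r=\emptyset$ and $\kappa(r)=0$. We let $\cX$ be the space of affine maps $P=c+\xi x$, and write $|P|=|\xi|$.

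In the \emph{boundary case} we are given $\psi\in C^1(\R^{d-1})$ with $\psi(0)=0$ and $|\nabla\psi|\le1$. We set
\[
D_r=\{|x'|<r,\ 0<x_d-\psi(x')<r,\ |t|<r^2\},\qquad I_r=\{|x'|<r,\ x_d=\psi(x'),\ |t|<r^2\},
\]
and $\kappa(r)=\sup_{|x'|\le r}|\nabla\psi|$. We let $\cX$ be the space of maps $P=(x_d-\psi(x'))b$ with $b\in\R^m$, and write $|P|=|b|$.

A \emph{solution in $D_r$} is a distributional solution with $u,\nabla u\in L^2(D_r)$ and $u=0$ on $I_r$. We define its excess by
\[
E(r;u)=r^{-1}\min_{P\in\cX}\|u-P\|_{2,D_r}.
\]
Let $\cP u=F+\dv f$ in $D_r$, and put $\Phi(r)=r\|F\|_{2,D_r}+\|f\|_{2,D_r}$. The Caccioppoli and Poincar\'e inequalities (see \cite{LSU,GS}) read
\begin{align}
\|\nabla u\|_{2,D_{r/2}}&\le C\big\{r^{-1}\inf_c\|u-c\|_{2,D_r}+\Phi(r)\big\},\label{cacc}\\
r^{-1}\inf_c\|u-c\|_{2,D_r}&\le C\big\{\|\nabla u\|_{2,D_r}+\Phi(r)\big\}.\label{poin}
\end{align}
Here $c$ ranges over $\R^m$ in the interior case, and $c=0$ in the boundary case.

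We use two further known results. The first is the Meyers estimate \cite{GiS,ABES}. There is $p_0=p_0(d,m,\mu)>2$ such that $\cP u=\dv f$ in $Q_2$ implies
\begin{equation}\label{meyers}
\|\nabla u\|_{p_0,Q_1}\le C\big\{\|u\|_{2,Q_2}+\|f\|_{p_0,Q_2}\big\}.
\end{equation}
We fix $\sigma=\frac12-\frac1{p_0}$.

The second is the local $W^{1,p}$ estimate \cite{Byun,Krylov,DK}. We say $A\in VMO_x$ if the mean of $|A(x',t')-\fint_{B(x,r)}A(\cdot,t')|$ over $Q_r(x,t)$ tends to $0$ as $r\to 0$, uniformly in $(x,t)$. Let $2\le p<\infty$. Suppose that $\cP u=\dv f$ in $\Omega_{2r}(z)$ and $u=0$ on $\Delta_{2r}(z)$, where $z\in\overline\Omega\times\R$. Then
\begin{equation}\label{CZ}
\|\nabla u\|_{p,\Omega_r(z)}\le C_p\big\{\|\nabla u\|_{2,\Omega_{2r}(z)}+\|f\|_{p,\Omega_{2r}(z)}\big\}
\end{equation}
in each of the following situations:
\begin{itemize}
\item $A$ depends only on $t$, and $\Omega=\R^d$.
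\item $A(\e x,\e^2t)\in VMO_x$, $\Omega$ is $\R^d$ or a bounded $C^1$ domain, and $r\le\min(\e,\operatorname{diam}\Omega)$. In this case $C_p$ also depends on $\Omega$ and the $VMO_x$ modulus.
\end{itemize}

\begin{lemma}\label{lem-flat}
Let $A=a(t)$, and let $\psi=0$ in the boundary case. If $v$ is a solution of $\cP v=0$ in $D_{1/2}$, then $E(\theta;v)\le C_0\theta^{1/2}\|v\|_{2,D_{1/2}}$ for $0<\theta\le1/4$.
\end{lemma}

\begin{proof}
It suffices to bound $\nabla^2v$ and $\partial_tv$ in $L^p$, on smaller cylinders, for every $p<\infty$. Indeed, the parabolic Sobolev embedding then gives
\[
|v(x,t)-v(0)-\nabla v(0)x|\le C(|x|+|t|^{1/2})^{3/2}\|v\|_{2,D_{1/2}},
\]
and $v(0)+\nabla v(0)x\in\cX$. In the interior case the derivatives $\partial_iv$ are solutions, so the bound follows from \eqref{cacc} and \eqref{CZ}.

In the boundary case, suppose that for some $p\ge 2$ the gradient of every solution is controlled in $L^p$ on smaller cylinders. This is true for $p=2$. By difference quotients, $\partial_iv$ is a solution for $i<d$, so $\nabla\partial_iv\in L^p$. Therefore
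\[
\partial_tv-\Delta_{x'}v-a_{dd}(t)\partial_d^2v=h\quad\text{with }h\in L^p .
\]
This equation persists for the odd extensions of $v$ and $h$ across $x_d=0$. We differentiate it in $x$ and apply \eqref{cacc} and \eqref{CZ}. This gives $\nabla^2v\in L^p$, and then $\partial_tv\in L^p$. By the Sobolev embedding, $\nabla v\in L^{p(d+2)/(d+1)}$. Any exponent is reached after finitely many steps.
\end{proof}

\begin{remark}\label{backward}
Suppose that \eqref{main-eq} holds only for $t<t_0$. Let $\varphi\in C_0^\infty(Q_{2R})$ equal $1$ on $Q_{3R/2}$. Solve $\cP v=1_{\{t<t_0\}}\cP(\varphi u)$ in $\Omega\times\R$ with zero boundary values and $v=0$ for early times. Then $v$ extends $u$ to a solution in $\Omega_{3R/2}$, with $F$ and $f$ extended by zero. Its $L^2$ norm is controlled by the energy estimate. By a covering argument, Theorems \ref{thm-lip} and \ref{thm-w1p} therefore also hold for backward cylinders.
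\end{remark}

\section{Almost periods and approximate correctors}

Call $y$ a \emph{$\delta$-almost period} if $\omega(y)\le\delta$. Let $\gamma=1/(4d)$ and define
\begin{equation}\label{rho}
\rho(r)=\sup_{|x|\le r}\ \min_{|y-x|\le\gamma r}\omega(y),\qquad
\eta(r)=\sum_{k\ge0}2^{-k\sigma}\rho(2^{-k}r).
\end{equation}
The minimum is attained because $\omega$ is lower semicontinuous. We have $\rho\le2/\mu$. The function $\rho$ is unchanged by translations and rotations of the coordinates, and for the matrix $A(sx,s^2t)$ it becomes $\rho(s\,\cdot)$. A number is \emph{dyadic} if it belongs to $2^\Z$.

\begin{lemma}\label{lem-double}
Let $r>0$ with $r\ge\sqrt d\,\e$, and let $|x|\le s$. If $\overline B(x,3r)$ contains no $\delta$-almost period, then $N_\e(\delta,2s)\ge2N_\e(\delta,r)$.
\end{lemma}

\begin{proof}
Since $\omega(0)=0$, we have $s>3r$. Choose $x'\in\Gamma_\e$ with $|x'-x|\le r$. Let $Y\subset\Gamma_\e\cap\overline B(0,r)$ be a set whose distinct points $y,y'$ satisfy $\omega(y-y')>\delta$. For all $y,y'\in Y$ we have $x'+y-y'\in\overline B(x,3r)$, so $\omega(x'+y-y')>\delta$. Thus $Y\cup(x'+Y)$ is a separated subset of $\Gamma_\e\cap\overline B(0,2s)$ with twice as many points as $Y$.
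\end{proof}

\begin{lemma}\label{lem-count}
The number of dyadic $s\in[\e,R]$ with $\rho(s)>\delta$ is at most $C(1+\log N_\e(\delta,R))$. Consequently,
\begin{equation}\label{sum-rho}
\sum_{s\in[\e,R]\ \rm dyadic}\rho(s)\le C\big(1+\cE_\e(R)\big).
\end{equation}
\end{lemma}

\begin{proof}
Apart from a bounded number of them, these $s$ satisfy $3\sqrt d\,\e/\gamma\le s\le R/2$. For such $s$, Lemma \ref{lem-double} gives $N_\e(\delta,2s)\ge2N_\e(\delta,\gamma s/3)$. Fix an integer $j$ with $2^j\ge6/\gamma$. Among any $n$ such scales, at least $n/j$ are pairwise in ratio $2^j$ or more. Hence $N_\e(\delta,R)\ge2^{n/j}$, which proves the first claim. Integrating it over $0<\delta<2/\mu$ gives \eqref{sum-rho}.
\end{proof}

For the rest of this section and in Section 4 we work at scale $1$. We write
\[
\eta=\eta(1),\qquad \rho_k=\rho(2^{-k})+\rho(2^{-k-1}),\qquad \un{g}_p=\sup_z\|g\|_{p,Q_1(z)}.
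\]
For $k\ge0$ and $1\le i\le d$, choose $y_{k,i}$ with $|y_{k,i}-2^{-k}e_i|\le\gamma2^{-k}$ and $\omega(y_{k,i})\le\rho(2^{-k})$. Define the commuting averaging operators
\[
T^yg=\int_{-1/2}^{1/2}g^{sy}\,ds,\qquad T_k=\prod_{i=1}^dT^{y_{k,i}},
\]
and put $g_k=(T_{k+1}-T_k)g$. If $g\in L^p_{\rm loc}$ with $p<\infty$, then $g=T_0g+\sum_{k\ge0}g_k$ in $L^p_{\rm loc}$.

\begin{lemma}\label{lem-decomp}
Let $2\le p<\infty$. Suppose that $\un{g}_p<\infty$ and that $\un{g^y-g}_p\le K\omega(y)$ for all $y$. Then
\begin{equation}\label{dec1}
\un{\nabla T_kg}_p\le CK2^k\rho(2^{-k}),\qquad \un{g_k}_p\le CK\rho_k .
\end{equation}
Moreover, $g_k=\dv G_k$ with $\un{G_k}_p\le CK2^{-k}\rho_k$. If $g=\nabla v$, then $\un{v_k}_p\le CK2^{-k}\rho_k$.
\end{lemma}

\begin{proof}
The norm $\un{\cdot}_p$ is translation invariant, so convolution with a positive measure of mass at most one does not increase it. We have $(y\cdot\nabla)T^yg=g^{y/2}-g^{-y/2}$. The matrix with columns $2^ky_{k,i}$ is within $1/4$ of the identity. These two facts give the first bound in \eqref{dec1}. The second follows from the identity
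\begin{equation}\label{comm}
T_{k+1}-T_k=(T_{k+1}-I)T_k-(T_k-I)T_{k+1}
\end{equation}
and the inequality $\un{(T_k-I)h}_p\le C2^{-k}\un{\nabla h}_p$.

Next, two integrations by parts give
\[
T^yh-h=(y\cdot\nabla)^2\int_{-1/2}^{1/2}\tfrac12\big(\tfrac12-|s|\big)^2h^{sy}\,ds .
\]
Hence $T_k-I=\sum_i(y_{k,i}\cdot\nabla)^2\Pi_{k,i}$, where each $\Pi_{k,i}$ is convolution with a positive measure of mass at most one. Insert this into \eqref{comm}. Letting one of the two derivatives fall on $T_kg$ or $T_{k+1}g$, we get $g_k=\dv G_k$ with
\[
\un{G_k}_p\le C4^{-k}\big(\un{\nabla T_kg}_p+\un{\nabla T_{k+1}g}_p\big).
\]
Letting both derivatives fall on $T_kv$ or $T_{k+1}v$, we get the same bound for $v_k$.
\end{proof}

We now construct the correctors. Suppose that $(\cP+1)v=\dv f$ in $\R^{d+1}$, and that $v,\nabla v,f$ have finite $\un{\cdot}_2$ norms. Test the equation with $vW$, where $W=e^{-c(|x-x_0|+|t-t_0|)}$ and $c>0$ is small. This gives
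\[
\iint(|v|^2+|\nabla v|^2)W\le C\iint|f|^2W .
\]
Thus the solution is unique in this class, and it exists by truncating $f$ and passing to a weak limit. Applying \eqref{meyers} to $e^{t-t_0}v$, we obtain
\begin{equation}\label{uloc}
\un{v}_2+\un{\nabla v}_{p_0}\le C\un{f}_{p_0}.
\end{equation}
For $\xi\in\R^{m\times d}$, the \emph{approximate corrector} $\chi=\chi_\xi$ and its flux $q=q_\xi$ are defined by
\begin{equation}\label{corr}
\partial_t\chi+\chi=\dv q,\qquad q=A(\xi+\nabla\chi)\qquad\text{in }\R^{d+1}.
\end{equation}
Fix $\phi\in C_0^\infty(B(0,1/2))$ with $\phi\ge0$ and $\int\phi=1$.

\begin{lemma}\label{lem-corr}
Let $|\xi|\le1$. Then $\un{\nabla\chi}_{p_0}\le C$ and $\un{q^y-q}_{p_0}\le C\omega(y)$. Moreover,
\begin{gather}
2^k\un{\chi_k}_{p_0}+\un{\nabla\chi_k}_{p_0}+\un{q_k}_{p_0}\le C\rho_k,\label{c1}\\
\un{\chi}_2+\un{T_0\chi}_2+\un{\nabla T_0\chi}_2+\un{\partial_tT_0\chi}_2\le C\eta .\label{c2}
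\end{gather}
If $\Theta\in L^2(\R;H^1(\R^d))$ is supported in $Q_L$ and $\bar q(t)=\int\phi(x)q(x,t)\,dx$, then
\begin{equation}\label{c3}
\Big|\iint(q-\bar q)\cdot\Theta\Big|\le C_L\,\eta\,\|\nabla\Theta\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound is \eqref{uloc}. Since
\[
(\cP+1)(\chi^y-\chi)=\dv\big((A^y-A)(\xi+\nabla\chi^y)\big),
\]
another application of \eqref{uloc} gives
\[
\un{\chi^y-\chi}_2+\un{\nabla\chi^y-\nabla\chi}_{p_0}+\un{q^y-q}_{p_0}\le C\omega(y).
\]
So Lemma \ref{lem-decomp} applies to $\chi$ with $p=2$, and to $\nabla\chi$ and $q$ with $p=p_0$. It yields \eqref{c1}, and also $\un{\nabla T_0\chi}_2+\un{\nabla T_0q}_2\le C\eta$.

Applying $T_0$ to \eqref{corr} gives $(\partial_t+1)T_0\chi=\dv T_0q$. Therefore
\[
T_0\chi(\cdot,t)=\int_0^\infty e^{-s}\dv T_0q(\cdot,t-s)\,ds .
\]
This bounds $T_0\chi$ and $\partial_tT_0\chi$. The bound for $\chi=T_0\chi+\sum\chi_k$ then follows from \eqref{c1}.

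Finally, Lemma \ref{lem-decomp} gives $q=T_0q+\dv G$ with $\un{G}_2\le C\eta$. Thus
\[
q-\bar q=\Big(T_0q-\int\phi\, T_0q\,dx\Big)+\dv G+\int G\,\nabla\phi\,dx .
\]
The first and last terms have norm at most $C_L\eta$ in $L^2(Q_L)$. This proves \eqref{c3}, by Poincar\'e's inequality for $\Theta$.
\end{proof}

\section{Homogenization at a single scale}

The matrix $A^*(x,-t)$ has the same function $\omega$ as $A$. Hence Lemma \ref{lem-corr} also applies to the adjoint correctors, which solve
\[
-\partial_t\chi^*+\chi^*=\dv q^*,\qquad q^*=A^*(\xi+\nabla\chi^*).
\]
For $x\in\R^d$ we define an effective matrix $\wA_x(t)$ by
\[
\wA_x(t)^*\xi=\int\phi(x'-x)\,q^*_\xi(x',t)\,dx' .
\]
By Lemma \ref{lem-corr} and the smoothness of $\phi$, for all $x,y$ and every interval $I$ of length $2$,
\begin{equation}\label{Ahat}
\|\wA_x\|_{L^2(I)}\le C,\qquad\|\wA_x-\wA_0\|_{L^2(I)}\le C\big(\omega(y)+|x-y|\big).
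\end{equation}
In general $\wA_x(t)$ is neither bounded nor elliptic, but it has both properties on average.

\begin{lemma}\label{lem-ell}
Let $\zeta\in C_0^\infty(\R)$ with $\zeta\ge0$, and let $|\xi|=1$. Then
\[
\int\zeta\,\wA_x\xi\cdot\xi\,dt\ge\mu\int\zeta-C_\zeta\eta,\qquad
\int\zeta\,|\wA_x^*\xi|^2\,dt\le\mu^{-6}\int\zeta+C_\zeta\eta .
\]
The constant $C_\zeta$ is unchanged by translations of $\zeta$.
\end{lemma}

\begin{proof}
We may take $x=0$. Let $\varphi=\phi(x)\zeta(t)$. Testing the equation of $\chi^*$ with $\varphi\chi^*$ and using \eqref{c2}, we get $|\iint\varphi\,q^*\cdot\nabla\chi^*|\le C_\zeta\eta$. Hence
\[
\int\zeta\,\wA_0\xi\cdot\xi=\iint\varphi\,q^*\cdot\xi\ge\mu\iint\varphi|\xi+\nabla\chi^*|^2-C_\zeta\eta .
\]
The last integral is at least $\int\zeta-C_\zeta\eta$, because $|\iint\varphi\nabla\chi^*|\le C_\zeta\eta$. This gives the first inequality. The same integral is also at least
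\[
\mu^2\iint\varphi|q^*|^2\ge\mu^2\int\zeta|\wA_0^*\xi|^2 .
\]
Since $\wA_0\xi\cdot\xi\le\frac12\mu^3|\wA_0^*\xi|^2+\frac12\mu^{-3}$, the second inequality follows.
\end{proof}

The next lemma is a quantitative form of Tartar's method of oscillating test functions.

\begin{lemma}\label{lem-tartar}
Let $\cP u=\dv f$ in an open set $U$, and put $J=A\nabla u+f$. For every $\varphi\in C_0^\infty(U)$,
\[
\Big|\iint\varphi\,(J-\wA_0\nabla u)\Big|\le C_\varphi\big\{\eta\|u\|_{L^2(U)}+\eta\|\nabla u\|_{L^2(U)}+\|f\|_{L^2(U)}\big\},
\]
where $C_\varphi$ depends only on $\varphi,d,m,\mu$ and is unchanged by translations of $\varphi$ in time.
\end{lemma}

\begin{proof}
Let $|\xi|=1$. Test $\partial_tu=\dv J$ with $\varphi\chi^*$, test the equation of $\chi^*$ with $\varphi u$, and subtract. Since $q^*\cdot\nabla u=(\xi+\nabla\chi^*)\cdot(J-f)$, the result is
\[
\iint\varphi\,\xi\cdot J+q^*\cdot(u\otimes\nabla\varphi)
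=\iint\varphi\,(\xi+\nabla\chi^*)\cdot f+J\cdot(\chi^*\otimes\nabla\varphi)-(\varphi+\partial_t\varphi)\,u\cdot\chi^* .
\]
By \eqref{c2}, the right-hand side has the required size. By \eqref{c3}, we may replace $q^*$ on the left by $\wA_0^*\xi$ with an error of the same size. Finally,
\[
\iint\wA_0^*\xi\cdot(u\otimes\nabla\varphi)=-\iint\varphi\,\xi\cdot\wA_0\nabla u,
\]
because $\wA_0$ depends only on $t$.
\end{proof}

\section{Lipschitz estimates and proof of Theorem \ref{thm-lip}}

The main result of this section holds for every matrix satisfying \eqref{ell}, in both geometries. In this section sums over radii run over dyadic values. Put
\[
\Lambda(r,R)=\sum_{r\le s\le R}\big(\rho(s)+\kappa(s)\big).
\]

\begin{theorem}\label{thm-growth}
Let $r\le R$ be dyadic, and let $u$ be a solution of $\cP u=F+\dv f$ in $D_R$. Then
\begin{equation}\label{growth}
\|\nabla u\|_{2,D_r}\le Ce^{C\Lambda(r,R)}\|\nabla u\|_{2,D_R}+C\sum_{r\le s\le R}e^{C\Lambda(r,s)}\Phi(s),
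\end{equation}
where $C$ depends only on $d,m,\mu$.
\end{theorem}

The proof rests on two lemmas. The first is qualitative.

\begin{lemma}\label{lem-compact}
There are a dyadic $\theta\le1/4$ and $\delta_0>0$, depending only on $d,m,\mu$, with the following property. If $\eta(1)+\kappa(1)\le\delta_0$ and $v$ is a solution of $\cP v=0$ in $D_1$, then
\[
E(\theta;v)\le\tfrac12\|v\|_{2,D_1}.
\]
\end{lemma}

\begin{proof}
Let $C_0$ be the constant of Lemma \ref{lem-flat} for the ellipticity constant $\mu^3$. Choose $\theta$ so that $2^{(d+2)/2}C_0\theta^{1/2}<1/2$. Suppose that no $\delta_0$ works. Then there are matrices $A_j$, functions $\psi_j$ and solutions $v_j$ such that
\[
\eta_j+\kappa_j(1)\to0,\qquad \|v_j\|_{2,D_1}\le1,\qquad E(\theta;v_j)>1/2 .
\]
In the interior case we take $\psi_j=0$.

Let $\tilde v_j(x,t)=v_j(x',x_d+\psi_j(x'),t)$, and let $D^0$ be the cylinder $D_{1/2}$ for $\psi=0$. By \eqref{cacc}, $\nabla\tilde v_j$ is bounded in $L^2(D^0)$. The change of variables has Jacobian one, so $\partial_t\tilde v_j$ is the divergence of a field that is bounded in $L^2(D^0)$. By the Aubin--Lions lemma, along a subsequence, $\tilde v_j\to v$ strongly in $L^2(D^0)$ and $\nabla\tilde v_j\to\nabla v$ weakly. The limit vanishes on the flat boundary and satisfies
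\[
\|v\|_{2,D^0}\le2^{(d+2)/2},\qquad E(\theta;v)\ge1/2 .
\]
Since $\psi_j\to0$ uniformly for $|x'|\le1$, we also have $v_j\to v$ in $L^2_{\rm loc}(D^0)$.

Passing to a further subsequence, we may assume that $A_j\nabla v_j\to J$ weakly in $L^2_{\rm loc}(D^0)$. By \eqref{Ahat}, we may also assume that the effective matrices $(\widehat{A_j})_0$ converge weakly in $L^2(-1,1)$ to some $a(t)$. By Lemma \ref{lem-ell}, $a$ satisfies \eqref{ell} with $\mu^3$ in place of $\mu$. For $\varphi\in C_0^\infty(D^0)$, the strong convergence of $v_j$ gives
\[
\iint\varphi\,(\widehat{A_j})_0\nabla v_j=-\iint(\widehat{A_j})_0(v_j\otimes\nabla\varphi)\ \to\ \iint\varphi\,a\nabla v .
\]
Lemma \ref{lem-tartar} now shows that $J=a\nabla v$. Hence $\partial_tv=\dv(a(t)\nabla v)$ in $D^0$. Lemma \ref{lem-flat} gives $E(\theta;v)<1/2$, a contradiction.
\end{proof}

The second lemma provides the linear bound.

\begin{lemma}\label{lem-affine}
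For every $P\in\cX$ there is a solution $w$ of $\cP w=0$ in $D_1$ such that
\[
\|w-P\|_{2,D_1}\le C\big(\eta(1)+\kappa(1)\big)|P|.
\]
\end{lemma}

\begin{proof}
We may assume $|P|=1$. In the interior case let $\xi=\nabla P$. Then $\cP(P+\chi)=-\chi$ by \eqref{corr}. Take $w=P+\chi+v$, where $\cP v=\chi$ in $D_1$ with zero initial and boundary values. The claim follows from \eqref{c2} and the energy estimate.

In the boundary case $P=(x_d-\psi)b$. Let $\xi=b\otimes e_d$, so that $|\nabla P-\xi|\le\kappa(1)$ in $D_1$. We remove the boundary values of $\chi$ one scale at a time. Put
\[
\vartheta_k(x)=\big(1-2^k(x_d-\psi(x'))\big)_+,\qquad \chi^{\rm bl}=T_0\chi+\sum_{k\ge0}\vartheta_k\chi_k .
\]
In $D_1$, the function $\vartheta_k$ is supported in a layer $\Sigma_k$ of measure at most $C2^{-k}$, and $|\nabla\vartheta_k|\le C2^k$. By H\"older's inequality and \eqref{c1},
\begin{equation}\label{layer}
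2^k\|\chi_k\|_{L^2(\Sigma_k)}+\|\nabla\chi_k\|_{L^2(\Sigma_k)}+\|q_k\|_{L^2(\Sigma_k)}\le C2^{-k\sigma}\rho_k .
\end{equation}
This bounds $\vartheta_k\chi_k$ in $L^2_tH^1_x(D_1)$.

Next, $\partial_t(\vartheta_k\chi_k)=\vartheta_k(\dv q_k-\chi_k)$. For $\varphi\in L^2_tH^1_{0,x}(D_1)$, Poincar\'e's inequality across the layer gives $\|\nabla(\vartheta_k\varphi)\|_{L^2}\le C\|\nabla\varphi\|_{L^2}$. So \eqref{layer} also bounds $\partial_t(\vartheta_k\chi_k)$ in $L^2_tH^{-1}_x(D_1)$. Summing over $k$ and using \eqref{c2}, we obtain
\[
\|\chi^{\rm bl}\|_{L^2_tH^1_x(D_1)}+\|\partial_t\chi^{\rm bl}\|_{L^2_tH^{-1}_x(D_1)}\le C\eta .
\]
The function $\chi-\chi^{\rm bl}=\sum_k(1-\vartheta_k)\chi_k$ vanishes on $I_1$, since each term does and the series converges in $L^2_tH^1_x$. Moreover,
\[
\cP(P+\chi-\chi^{\rm bl})=-\chi-\dv\big(A(\nabla P-\xi)\big)-\cP\chi^{\rm bl},
\]
and the right-hand side has norm at most $C(\eta+\kappa(1))$ in $L^2_tH_x^{-1}(D_1)$. Let $v$ solve the equation with this right-hand side and zero initial and boundary values. Then $w=P+\chi-\chi^{\rm bl}-v$ has the required properties.
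\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-growth}]
Let $r_k=\theta^kR$, $E_k=E(r_k;u)$ and $\beta_k=\eta(r_k)+\kappa(r_k)$. Let $P_k\in\cX$ be the minimizer in $E_k$. We claim that
\begin{align}
E_{k+1}&\le\tfrac12E_k+C\beta_k(E_k+|P_k|)+C\Phi(r_k),\label{it1}\\
|P_{k+1}|&\le|P_k|+C_1E_k,\label{it2}
\end{align}
where $C_1\ge1$. By rescaling we may take $r_k=1$. The bound $E_{k+1}\le CE_k$ is immediate. It gives \eqref{it2}, because $|P_{k+1}-P_k|\le C\|P_{k+1}-P_k\|_{2,D_\theta}$. It also gives \eqref{it1} when $\beta_k>\delta_0$.

Suppose that $\beta_k\le\delta_0$. Let $w$ be given by Lemma \ref{lem-affine} with $P=P_k$. Let $u_1$ solve $\cP u_1=F+\dv f$ in $D_1$ with zero initial and boundary values. Then $v=u-u_1-w$ is a solution of $\cP v=0$ in $D_1$, and
\[
\|u-P_k-v\|_{2,D_1}\le C\beta_k|P_k|+C\Phi(1).
\]
Applying Lemma \ref{lem-compact} to $v$ gives \eqref{it1}.

Now put $X_k=|P_k|+2C_1E_k$. By \eqref{it1} and \eqref{it2},
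\[
X_{k+1}\le(1+C\beta_k)X_k+C\Phi(r_k).
\]
By \eqref{poin} and \eqref{cacc},
\[
X_0\le C\big(\|\nabla u\|_{2,D_R}+\Phi(R)\big),\qquad \|\nabla u\|_{2,D_{r_k/2}}\le C\big(X_k+\Phi(r_k)\big).
\]
Since $\rho$ is bounded, the definition of $\eta$ gives $\sum_{i=j}^k\beta_i\le C\Lambda(r_k,r_j)+C$. If $r<R$, choose $k$ with $r_{k+1}/2<r\le r_k/2$. Iterating the inequality for $X_k$ then yields \eqref{growth}. The case $r=R$ is trivial.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-lip}]
The equation is unchanged if we subtract from $f$ a function of $t$. For cylinders centered at $(x_*,t_*)$ we subtract $f(x_*,t)$. Then
\[
\Phi(s)\le C\big\{(s/R)^{1-(d+2)/p}+(s/R)^\lambda\big\}\cK,
\]
so $\sum_s\Phi(s)\le C\cK$. By Caccioppoli's inequality, $\|\nabla u\|_{2,\Omega_{3R/2}}\le C\cK$. We may therefore assume that $r\le cR$, where $c=c(\Omega)$ is small.

At a boundary point we choose coordinates in which $\Omega$ lies locally above a graph with $\nabla\psi(0)=0$. The Dini condition on $\partial\Omega$ gives $\sum_s\kappa(s)\le C$. By \eqref{sum-rho}, in both geometries we have $\Lambda\le C(1+\cE_\e(R))$ for all radii between $\e$ and $R$.

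Let $z=(x,t)$ and $\ell=\operatorname{dist}(x,\partial\Omega)$. We apply Theorem \ref{thm-growth}, rounding radii to dyadic values.
\begin{itemize}
\item If $\ell\ge cR$, use the interior case from radius $cR$ down to $r$.
\item If $\ell<cR$, let $\bar z=(\bar x,t)$, where $\bar x$ is a boundary point nearest to $x$. Use the boundary case at $\bar z$, from a radius comparable to $R$ down to $4\max(r,\ell)$. If $r<\ell$, continue with the interior case at $z$, from radius $\ell$ down to $r$.
\end{itemize}
This proves \eqref{lip-large}.

For $\e=0$, the estimate \eqref{lip-large} holds for all small $r$. By \eqref{poin}, the mean oscillation of $u$ on $\Omega_r(z)$ is then at most $Ce^{C\cE_0(R)}\cK\,r$. Campanato's characterization of H\"older spaces gives \eqref{lip}.
\end{proof}

\section{Interior $W^{1,p}$ estimates}

Write $\cA_r[g](z)=\|g\|_{2,Q_r(z)}$. The cylinders $Q_r(z)$ are the balls of a doubling metric. Comparisons between averages over different cylinders will follow from H\"older's inequality and Fubini's theorem, and we use them without comment.

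\begin{theorem}\label{thm-large}
For each $2<p<\infty$ there are $\delta_1>0$ and $C$, depending only on $d,m,\mu,p$, with the following property. If $0<\e\le R/2$ and $\cP u=\dv f$ in $Q_{2R}$, then
\[
\|\cA_\e[\nabla u]\|_{p,Q_R}\le C\,N_\e(\delta_1,R)^C\big\{\|\nabla u\|_{2,Q_{2R}}+\|f\|_{p,Q_{2R}}\big\}.
\]
\end{theorem}

We first show that a mollified solution nearly solves a system whose coefficients do not depend on $x$. For $0<\tau<1/2$, fix $\zeta\in C_0^\infty(-\tau,\tau)$ with $\zeta\ge0$ and $\int\zeta=1$. Set
\[
Sg(x,t)=\iint\phi(x'-x)\zeta(t'-t)g(x',t')\,dx'dt' .
\]

\begin{lemma}\label{lem-moll}
For each $\alpha>0$ there are $\tau,\delta>0$, depending only on $\alpha,d,m,\mu$, with the following property. Suppose that $s\ge1$ and that every point of $\overline B(0,s)$ is within distance $\delta$ of a $\delta$-almost period. Let $\cP u=\dv f$ in $Q_{s+1}(z_1)$. Then there is a matrix $a(t)$, satisfying \eqref{ell} with $\mu^3/2$ in place of $\mu$, such that in $Q_s(z_1)$
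\[
\partial_tSu-\dv(a\nabla Su)=\dv g,\qquad|g|\le\alpha\,\cA_1[\nabla u]+C_\alpha\,\cA_1[f].
\]
\end{lemma}

\begin{proof}
We may take $z_1=0$. We have $\rho(r)\le\delta$ for $\delta/\gamma\le r\le1$, so $\eta\le C\delta^\sigma$. Let
\[
a(t)=\int\zeta(t'-t)\wA_0(t')\,dt' .
\]
If $\delta$ is small in terms of $\tau$, Lemma \ref{lem-ell} shows that $a$ has the stated ellipticity. It also shows that $\int\zeta(t'-t)|\wA_x(t')|\,dt'\le C$ for all $(x,t)$.

With $J=A\nabla u+f$, the equation for $Su$ holds with $g=SJ-a\nabla Su$. Fix $z=(x,t)\in Q_s$ and put
\[
X=\cA_1[\nabla u](z)+\cA_1[f](z),\qquad V(t')=\int\phi(x'-x)\nabla u(x',t')\,dx' .
\]
By \eqref{poin}, after subtracting a constant we have $\|u\|_{2,Q_1(z)}\le CX$. Lemma \ref{lem-tartar}, centered at $z$, gives
\[
\Big|SJ(z)-\int\zeta(t'-t)\wA_x(t')V(t')\,dt'\Big|\le C_\tau\big\{\eta X+\cA_1[f](z)\big\}.
\]
The equation $\partial_tu=\dv J$ gives $\|V'\|_{L^2(t-1,t+1)}\le CX$. Hence
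\[
|V(t')-\nabla Su(z)|\le C\tau^{1/2}X\qquad\text{for }|t'-t|<\tau .
\]
Replacing $V(t')$ by $\nabla Su(z)$ in the integral therefore costs $C\tau^{1/2}X$. By \eqref{Ahat}, replacing $\wA_x$ by $\wA_0$ then costs $C_\tau\delta X$. Thus
\[
|g(z)|\le\big(C\tau^{1/2}+C_\tau\delta^\sigma\big)X+C_\tau\cA_1[f](z).
\]
It remains to choose $\tau$ first and then $\delta$.
\end{proof}

\begin{lemma}\label{lem-range}
For each $2<p<\infty$ there are $\delta_1\in(0,1)$ and $C$, depending only on $d,m,\mu,p$, with the following property. Suppose that $0<\ell\le s$ and that every point of $\overline B(0,6s)$ is within distance $\delta_1\ell$ of a $\delta_1$-almost period. If $\cP u=\dv f$ in $Q_{12s}(z_0)$, then
\[
\|\cA_\ell[\nabla u]\|_{p,Q_s(z_0)}\le CX,\qquad\text{where }\ X=\|\nabla u\|_{2,Q_{12s}(z_0)}+\|f\|_{p,Q_{12s}(z_0)}.
\]
\end{lemma}

\begin{proof}
Let $L\ge4$ and $\alpha>0$ be constants to be chosen. Let $\delta$ be given by Lemma \ref{lem-moll}, and put $\delta_1=\delta/L$. Rescale so that $\ell=L$, and write $U=\cA_L[\nabla u]$ and $w=Su$.

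Suppose that $L\le r\le s$ and $Q_{7r}(z_1)\subset Q_{12s}(z_0)$. Let $a$ and $g$ be given by Lemma \ref{lem-moll} on $Q_{6r}(z_1)$. Young's inequality and \eqref{poin} give
\[
\cA_1[u-w]\le C\cA_2\big[|\nabla u|+|f|\big],
\]
with $C$ independent of $\tau$. We apply \eqref{cacc} to $u$ and \eqref{poin} to $w$, both on cylinders of radius $2L$. This gives, in $Q_r(z_1)$,
\[
U\le C\cA_{2L}\big[|\nabla w|+|g|\big]+CL^{-1}\cA_{3L}[\nabla u]+C\cA_{3L}[f].
\]
By \eqref{CZ} for the matrix $a(t)$,
\[
\|\nabla w\|_{p,Q_{3r}(z_1)}\le C\|\nabla u\|_{2,Q_{7r}(z_1)}+C\|g\|_{p,Q_{6r}(z_1)}.
\]
Also, $|g|\le\alpha L^{(d+2)/2}U+C_\alpha\cA_1[f]$. Combining these bounds, we get
\begin{equation}\label{absorb}
\|U\|_{p,Q_r(z_1)}\le\vartheta\|U\|_{p,Q_{6r}(z_1)}+C_\alpha(s/r)^{(d+2)/2}X,
\end{equation}
where $\vartheta=C(L^{-1}+\alpha L^{(d+2)/2})$.

To absorb the first term, let $r_j=2^{-j}s$. Let $Y_j$ be the supremum of $\|U\|_{p,Q_{r_j}(z_1)}$ over all $z_1$ within distance $12(s-r_j)$ of $z_0$. Cover $Q_{6r_j}(z_1)$ by a bounded number of cylinders of radius $r_{j+1}$ centered in it. As long as $r_j\ge L$, \eqref{absorb} then gives
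\[
Y_j\le C_2\vartheta\,Y_{j+1}+C_\alpha2^{j(d+2)/2}X .
\]
For the first $j$ with $r_j<L$, the definition of $U$ gives $Y_j\le C2^{j(d+2)/2}X$. Choose $L$ large and then $\alpha$ small, so that $2^{(d+2)/2}C_2\vartheta\le1/2$. Iterating, we obtain $Y_0\le CX$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-large}]
Let $N=N_\e(\delta_1,R)$, $R'=R/20$ and $r_0=\sqrt d\,\e$. We may assume that $N<\infty$ and $r_0\le R'$.

Given $r_i\le R'$, let $s_i$ be the largest of the numbers $r_i,2r_i,4r_i,\dots$, not exceeding $R'$, such that every point of $\overline B(0,s_i)$ is within distance $3r_i$ of a $\delta_1$-almost period. The number $r_i$ has this property, because $\omega(0)=0$. Put $r_{i+1}=4s_i$, and stop at the first $n$ with $r_n>R'$. If $i+1<n$, the property fails for $2s_i$, and Lemma \ref{lem-double} gives $N_\e(\delta_1,r_{i+1})\ge2N_\e(\delta_1,r_i)$. Therefore $n\le1+\log_2N$.

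We claim that for $i<n$,
\[
\|\cA_{r_i}[\nabla u]\|_{p,Q_{s_i/6}(z)}\le C\big\{\cA_{r_{i+1}}[\nabla u](z)+\|f\|_{p,Q_{r_{i+1}}(z)}\big\}.
\]
If $3r_i/\delta_1\le s_i/6$, this follows from Lemma \ref{lem-range} with $\ell=3r_i/\delta_1$ and $s=s_i/6$. Otherwise $r_i$ and $r_{i+1}$ are comparable, and the claim is trivial. Raising it to the power $p$ and integrating in $z$, we get
\[
\|\cA_{r_i}[\nabla u]\|_{L^p(Q_{b})}\le C\|\cA_{r_{i+1}}[\nabla u]\|_{L^p(Q_{b+r_{i+1}})}+C\|f\|_{L^p(Q_{b+2r_{i+1}})}.
\]
We iterate this $n$ times, starting from $b=R$. Since $r_{i+1}\ge4r_i$ and $r_n\le R/5$, all cylinders remain inside $Q_{2R}$. At the last step we use $\cA_{r_n}[\nabla u]\le C\|\nabla u\|_{2,Q_{2R}}$. The total constant is $C^n\le CN^C$.
\end{proof}

Now assume $H(\delta,R,N)$ with $\delta\le\delta_1$. We claim that if $r\le R$ and $\cP u=\dv f$ in $Q_{2r}(z)$, then
\begin{equation}\label{int-w1p}
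\|\nabla u\|_{p,Q_r(z)}\le C\big\{\|\nabla u\|_{2,Q_{2r}(z)}+\|f\|_{p,Q_{2r}(z)}\big\},
\end{equation}
with $C$ as in Theorem \ref{thm-w1p}. If $\e=0$, apply Theorem \ref{thm-large} with a parameter $\e'\to0$, and use $N_{\e'}\le N_0$ and Fatou's lemma. If $0<\e\le r/2$, integrate the $p$-th power of \eqref{CZ}, on cylinders of radius $\e/2$, with respect to the center. Then apply Theorem \ref{thm-large} and a covering argument. If $\e>r/2$, \eqref{CZ} and a covering argument suffice.

\section{Boundary $W^{1,p}$ estimates and proof of Theorems \ref{thm-w1p} and \ref{thm-global}}

\begin{proof}[\bf Proof of Theorem \ref{thm-w1p}]
Since $\Omega$ is $C^1$, near each boundary point it lies above a graph with $|\nabla\psi|\le\delta$. By \eqref{int-w1p}, \eqref{cacc}, a covering argument and a rescaling, it suffices to prove the following. If $|\nabla\psi|\le\delta$, condition $H(\delta,8,N)$ holds, and $u$ is a solution of $\cP u=\dv f$ in $D_8$, then
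\begin{equation}\label{bdry}
\|\nabla u\|_{L^p(D_{1/2})}\le C\big\{\|\nabla u\|_{L^2(D_8)}+\|f\|_{L^p(D_8)}\big\}.
\end{equation}
By \eqref{CZ} we may assume that $\e\le1/10$.

For $z=(x',x_d,t)\in D_1$, let $h=x_d-\psi(x')$, $\bar z=(x',\psi(x'),t)$ and $r=r(z)=\max(h,\e)$. Let $r'$ be the dyadic number in $[2r,4r)$. Put
\[
W(z)=\|\nabla u\|_{2,D_{r'}(\bar z)},
\]
where $D_s(\bar z)$ denotes the boundary cylinder centered at $\bar z$. We use \eqref{int-w1p} if $h\ge\e$, and \eqref{CZ} if $h<\e$. In both cases,
\[
\|\nabla u\|_{p,\Omega_{r/8}(z)}\le C\big\{W(z)+\|f\|_{p,\Omega_{r/4}(z)}\big\}.
\]
The function $r(\cdot)$ is comparable to $r(z)$ on $\Omega_{r/4}(z)$. Integrating the $p$-th power over $z\in D_1$ therefore gives
\begin{equation}\label{whitney}
\|\nabla u\|_{L^p(D_{1/2})}\le C\|W\|_{L^p(D_1)}+C\|f\|_{L^p(D_8)} .
\end{equation}

By Lemma \ref{lem-count}, for dyadic $s\in[r',4]$,
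\[
\Lambda(r',s)\le2\delta\big(1+\log_2(s/r')\big)+C(1+\log N).
\]
Let $\beta=1/(2p)$. Choose $\delta\le\delta_1$ so small, in terms of $d,m,\mu,p$, that the factor $e^{C\Lambda(r',s)}$ in \eqref{growth} is at most $C_N(s/r')^\beta$. Let $\mathcal F$ be the square root of the parabolic maximal function of $|f|^21_{D_8}$, in the coordinates $(x',h,t)$. Since $h\le r'$, for $2^jr'\le4$ we have
\[
\|f\|_{2,D_{2^jr'}(\bar z)}\le C\mathcal F(x',2^jh,t).
\]
Theorem \ref{thm-growth}, centered at $\bar z$, now gives
\[
W(z)\le Ch^{-\beta}\|\nabla u\|_{L^2(D_8)}+C\sum_{j\ge0}2^{j\beta}\mathcal F(x',2^jh,t).
\]
The function $h^{-\beta}$ belongs to $L^p(D_1)$. The $L^p$ norm of the sum is at most
\[
\sum_{j\ge0}2^{j(\beta-1/p)}\|\mathcal F\|_{L^p}\le C\|f\|_{L^p(D_8)},
\]
by the maximal theorem and $p>2$. Together with \eqref{whitney}, this proves \eqref{bdry}, and hence \eqref{w1p}. The H\"older estimate follows from \eqref{w1p}, \eqref{poin} and Campanato's characterization.
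\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-global}]
The case $p=2$ is the energy estimate. Let $p>2$. Extend $f$ by zero outside $(0,T)$, extend $u$ by zero for $t<0$, and continue $u$ as a solution for $t>T$. Cover $\Omega_T$ by finitely many sets $\Omega_R(z)$ with $R=\operatorname{diam}\Omega$. Then apply \eqref{w1p}, and bound $\|u\|_{L^2}$ by the energy estimate. The case $p<2$ follows by duality, because $A^*(x,-t)$ satisfies the same hypotheses as $A$.
\end{proof}

\section{Examples and proof of Corollary \ref{cor} and Theorem \ref{thm-sharp}}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
(a) Let $j=j(\delta)$ be the number of integers $i\ge0$ with $\nu(2^{-i})>\delta$. Divide $[-1,1]^d\times(\R^n/\Z^n)$ into cubes of side $2^{-j}$. If $(y,My)$ and $(y',My')$ lie in the same cube, then $\omega(y-y')\le\nu(2^{-j})\le\delta$. Hence $\log_2N_0(\delta,1)\le(n+d)j(\delta)+d$, and
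\[
\cE_0(1)\le(n+d)\sum_{i\ge0}\nu(2^{-i})+2d/\mu .
\]

(b) Let $n=n(\delta)$ be the least integer such that $\sum_{\ell>n}c_\ell\le\delta/4$. Then $n\le C\delta^{-1/(1+\lambda)}$. Apply the same argument to $(y,y/\e_1,\dots,y/\e_n)$, with cubes of side $c\delta$, where $c$ is small in terms of $\sum(\ell+1)c_\ell$. We get $\log N_0(\delta,1)\le C(n+1)\log(C/\delta)$. This is integrable near $\delta=0$.

(c) By scaling it suffices to take $\e=1$ and to bound $N_0(\delta,R)$ uniformly in $R$. Let $j$ and $k$ be the numbers of integers $i\ge0$ with $\nu(2^{-i})\ge\delta/3$ and $\Upsilon(2^i)\ge\delta/3$, respectively. For every $y$ there is $y'\in\overline B(0,2^k)$ with $\omega(y-y')<\delta/3$. Dividing $[-2^k,2^k]^d$ into cubes of side $2^{-j}$, we get $\log_2N_0(\delta,R)\le d(j+k+1)$. The integral of $j+k$ with respect to $\delta$ equals $3\sum_i(\nu(2^{-i})+\Upsilon(2^i))$, which is finite.

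Under the weaker hypotheses, the same arguments bound $N_0(\delta,R)$ for each fixed $\delta>0$. In case (b) the side of the cubes then also depends on $n$.
\end{proof}

The examples below are radial constructions of a classical type; compare \cite{JMV}.

\begin{proof}[\bf Proof of Theorem \ref{thm-sharp}]
Fix a nonzero $h\in C_0^\infty(1/2,1)$ with $0\le h\le1$, and a small $c>0$. Given numbers $1\ge a_1\ge a_2\ge\dots\ge0$, define, with $r=|x|$,
\[
\alpha(r)=c\sum_{k\ge1}a_kh(2^kr),\qquad
\vartheta(r)=\frac{\alpha^2-d\alpha-r\alpha'}{d-1},
\]
and
\[
A(x)=I+\vartheta(r)\Big(I-\frac{x\otimes x}{r^2}\Big),\qquad u(x)=x_1\exp\Big(\int_r^1\alpha(s)\frac{ds}s\Big).
\]
We extend $A$ periodically from $[-\frac12,\frac12]^d$.

Write $u=v(r)x_1/r$. Then $rv'/v=1-\alpha$, and therefore
\[
r^2v''+(d-1)rv'=(d-1)(1+\vartheta)v .
\]
This says that $\dv(A\nabla u)=0$ for $0<r<1/2$. Since $|u|\le r^{1-c}$ and $|\nabla u|\le Cr^{-c}$, the function $u$ is an $H^1$ solution in $B(0,1/2)$. As $x\to0$, we have $\partial_1u\ge\frac12v(r)/r$ and $v(r)/r\to\exp(c'\sum a_k)$, where $c'=c\int h(s)\,ds/s>0$.

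For small $c$, the matrix $A-I$ is a sum of disjointly supported pieces, and the $k$-th piece has size at most $a_k/4$ and Lipschitz constant at most $2^ka_k$. Let $n(\delta)=\#\{k:a_k>\delta\}$. Then $\omega(y)\le2^{n(\delta)}|y|+\delta/2$. By periodicity,
\begin{equation}\label{ex}
\log N_0(\delta,R)\le d\,n(\delta)\log2+C\log(2/\delta)\qquad\text{for }\delta\le1 .
\end{equation}

For (i), let $a_k$ be the length of the interval $\{\delta\in(0,1]:H(\delta)\ge dk\}$. Then $d\,n(\delta)\le H(\delta)$, and $\sum a_k\ge d^{-1}\int_0^1H-1=\infty$. So \eqref{ex} gives the required bound, and $\nabla u$ is unbounded.

For (ii), let $a_k=1$ for $k\le n$ and $a_k=0$ otherwise. Then $\cE_0(R)\le Cn$ by \eqref{ex}, while $\partial_1u(0)=e^{c'n}$.
\end{proof}

\begin{remark}\label{rem-sharp}
The same construction shows that the conditions in Corollary \ref{cor} are close to necessary.

Let $\nu\le1$ be a concave modulus that fails the Dini condition, and take $a_k=\nu(2^{-k})$. Then $A$ has modulus of continuity $C\nu$ and $\nabla u$ is unbounded. So the Dini condition in (a) cannot be weakened.

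Next let $0<\theta<1$, and take $a_k=n^{-\theta}$ for $k\le n$ and $a_k=0$ otherwise. The matrices $B(y)=A(2^{-n}y)$ have Lipschitz constant at most $1$, oscillation at most $n^{-\theta}$, and period $2^n$. Hence $\Upsilon(r)\le C(\log r)^{-\theta}$ for $r\ge2$, uniformly in $n$. On the other hand, $\partial_1u(0)=\exp(c'n^{1-\theta})$. Thus no Lipschitz estimate with a constant depending only on these bounds can hold when $\theta<1$.
\end{remark}

\end{document}
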